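\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\FF{\mathbb F}
\newcommand\EE{\mathbb E}
\newcommand\sS{\textnormal{S}}

\begin{document}
\title{Convexity arguments and ergodic theorems for free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the pointwise ergodic theorem of Bowen and Nevo for
weighted spherical averages on free groups, including the case of $L\log L$.
Almost everywhere convergence comes from a single telescoping entropy
inequality. Beyond elementary integration theory, the proof uses only the
inequalities of Jensen and H\"older.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\FF$ be the free group of rank $r\ge 2$, acting by measure-preserving
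transformations on a probability space $(X,\lambda)$. Write
$(gf)(x)=f(g^{-1}x)$. A probability measure $\mu$ on $\FF$ then gives an
averaging operator
$$\mu(f):=\sum_{g\in\FF}\mu(g)\,gf,\qquad f\in L^1(X).$$
We study the almost everywhere convergence of these averages for measures
carried by spheres of growing even radius. The expected limit is
$\EE[f|\FF^2]$, the conditional expectation of $f$ on the sets invariant under
the subgroup $\FF^2$ of words of even length.

For uniform measures, convergence was proved by spectral methods, in $L^2$ by
Nevo \cite{N} and in $L^p$, $p>1$, by Nevo and Stein \cite{NS}. Bufetov
\cite{Bu} reached the class $L\log L$ of functions with
$\int|f|\log^+|f|<\infty$, by a reduction to Rota's theorem on Markov operators
\cite{Ro}. Tao \cite{Ta} showed that convergence can fail in $L^1$.

Bowen and Nevo \cite{BN} extended the theorem to measures weighted by densities
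on the boundary of $\FF$. They develop a covering lemma and an ergodic theorem
for equivalence relations, and apply these along horospheres. To identify the
limit they prove an automatic ergodicity theorem, which relies on weak mixing
of the Poisson boundary.

The shortest route to their theorem that we can assemble from the literature
goes instead through \cite[\S\S3--4]{Bu}, followed by H\"older's inequality.
That route places the analytic work in Rota's theorem. To prove the latter, one
constructs a Markov measure on a space of trajectories, represents the
operators by iterated conditional expectations, and applies both the reverse
martingale convergence theorem and Doob's $L\log L$ maximal inequality (see
\cite[\S6]{Bu}). In this paper we keep Bufetov's algebraic identity and replace
all of these analytic steps by the three-line computation \eqref{eq:step}. No
ergodic theorem, martingale theorem or maximal inequality is quoted.

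\subsection{Statement of the main theorems}

Let $\sS$ consist of free generators $a_1,\dots,a_r$ and their inverses, and
let $S_n$ be the set of reduced words of length $n$. The boundary $\partial\FF$
is the space of infinite reduced words, and $O_g\subset\partial\FF$ is the set
of those which begin with $g$. Let $\nu$ be the probability measure on
$\partial\FF$ with $\nu(O_g)=1/|S_n|$ for $g\in S_n$. Throughout, $\mu_{2n}$
($n\ge1$) is a probability measure on $S_{2n}$, and
$$\psi_n:=\sum_{g\in S_{2n}}\mu_{2n}(g)\,\frac{\chi_{O_g}}{\nu(O_g)}$$
is its boundary density, denoted $\pi_\partial(\mu_{2n})$ in \cite{BN}. The main
theorem of \cite{BN} reads as follows.

\begin{thm}[Bowen--Nevo]\label{thm:BN}
Let $1<p,q<\infty$ with $\frac1p+\frac1q<1$. If $\psi_n$ converges in
$L^q(\partial\FF,\nu)$, then $\mu_{2n}(f)\to\EE[f|\FF^2]$ a.e.\ and in $L^p$ for
every $f\in L^p(X)$. If $\psi_n$ converges uniformly, then
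$\mu_{2n}(f)\to\EE[f|\FF^2]$ a.e.\ for every $f\in L\log L(X)$.
\end{thm}

We prove both assertions at once, in a slightly stronger form.

\begin{thm}\label{thm:main}
Let $1<q\le\infty$ and $\frac1q+\frac1{q'}=1$. Suppose that $\{\psi_n\}$ is
precompact in $L^q(\partial\FF,\nu)$. Then $\mu_{2n}(f)\to\EE[f|\FF^2]$ a.e.\
whenever $|f|^{q'}\in L\log L(X)$, and in $L^p$ whenever $f\in L^p(X)$,
$1\le p<\infty$.
\end{thm}

This contains Theorem \ref{thm:BN}. Indeed, $\frac1p+\frac1q<1$ means $p>q'$,
so that $f\in L^p$ implies $|f|^{q'}\in L^{p/q'}\subset L\log L$. Uniformly
convergent densities are covered by $q=\infty$, $q'=1$.

\begin{remark}
Bowen and Nevo ask whether convergence of the densities can be weakened to
precompactness, or to boundedness. Theorem \ref{thm:main} answers the first
question positively, and Remark \ref{rem:bounded} answers the second
negatively.
\end{remark}

\subsection{On the ideas in the proof and their sources}

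A \emph{sector} is the set of words of a given length with a given beginning.
H\"older's inequality reduces Theorem \ref{thm:main} to uniform averages over
sectors; it is used in a similar way in the last step of \cite{BN}. Sector
averages are given by the powers of a Markov operator $P$ on $X\times\sS$,
introduced by Grigorchuk, Thouvenot and Bufetov (see \cite[\S3]{Bu}). Bufetov's
identity expresses $P^{2n}f$ through the functions $P^nP^{*n}f$. This identity
and the description of the fixed points of $P^2$ come from \cite{Bu}, and are
proved again in Lemmas \ref{lem:identity} and \ref{lem:fixed}.

The main point is thus the convergence of $P^nu_n$, where $u_n=P^{*n}f$. We
bound any finite stretch of this sequence from above by means of the backward
recursion $h_n=\max(u_n,Ph_{n+1})$, and from below by the same recursion with a
minimum. In either case, each step increases the relative entropy between $u_n$
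and $h_n$ by at most the entropy lost in passing from $u_n$ to $u_{n+1}$. The
total loss is finite, so far out in the sequence the two bounds have nearly the
same integral. This gives almost everywhere convergence directly in $L\log L$,
without first treating a dense class of functions.

The recursion is that of the Snell envelope in optimal stopping \cite{Sn}. For
martingales, Harremo\"es \cite{Ha} bounded the expected maximum and minimum by
relative entropy and deduced convergence in $L\log L$; Theorem \ref{thm:osc} is
an operator counterpart of his inequalities. The function $t-s\log t$, which
underlies our computation, also appears in the pathwise proof of Doob's
inequality in \cite{ABPST}. Our contribution is to carry out the estimate
directly on the space where $P$ acts, so that no martingale has to be
constructed. We have not found this proof of Rota's theorem in the literature.

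\subsection{Outline of the paper}

The entropy argument occupies \S\ref{sec:markov}. It is applied to sectors in
\S\ref{sec:sector}, and Theorem \ref{thm:main} is deduced in \S\ref{sec:main}.
By linearity we may take all functions to be real-valued.

\section{An ergodic theorem for Markov operators}\label{sec:markov}

Let $T_1,\dots,T_d$ be invertible measure-preserving transformations of a
probability space $(Y,m)$, and put
$$Pu:=\frac1d\sum_{i=1}^d u\circ T_i,\qquad
P^*u:=\frac1d\sum_{i=1}^d u\circ T_i^{-1}.$$
These operators preserve order, constants and integrals, and
$\int u\cdot Pv=\int P^*u\cdot v$ for all measurable $u,v\ge0$. In this section
we prove:

\begin{thm}[Rota]\label{thm:rota}
If $u\in L\log L(Y)$, then $P^nP^{*n}u$ converges a.e.\ and in $L^1$.
\end{thm}

Since $u=(1+u^+)-(1+u^-)$, we may assume that $u\ge1$. Set
$$c:=\int u,\qquad u_n:=P^{*n}u,\qquad v_n:=P^nu_n,\qquad
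H_n:=\int u_n\log u_n.$$
Then $u_n\ge1$ and $\int u_n=c$. Convexity of $s\log s$ gives
$0\le H_{n+1}\le H_n\le H_0<\infty$, so $H_n$ decreases to a limit $H_\infty$.
For $s,t>0$ let
$$D(s,t):=s\log s-s\log t-s+t.$$
As a function of $t$, this decreases strictly to $0$ on $(0,s]$ and increases
strictly to infinity on $[s,\infty)$. Hence $\{t>0: D(c,t)\le\delta\}$ is a
bounded interval, and its length $\ell(\delta)$ decreases to $0$ as
$\delta\downarrow0$.

\begin{thm}[Oscillation inequality]\label{thm:osc}
For all $0\le k\le N$,
$$\int\max_{k\le i,j\le N}|v_i-v_j|\,dm\le\ell(H_k-H_N).$$
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:rota}, assuming Theorem \ref{thm:osc}]
Let $\omega_k:=\sup_{i,j\ge k}|v_i-v_j|$. By monotone convergence,
$\int\omega_k\le\ell(H_k-H_\infty)\to0$. As $\omega_k$ decreases with $k$, it
also tends to $0$ a.e. So $(v_n)$ is Cauchy both in $L^1$ and at almost every
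point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:osc}]
Define integrable functions $h_n^\pm\ge1$ by $h_N^\pm:=u_N$ and, for
$k\le n<N$,
$$h_n^+:=\max(u_n,Ph_{n+1}^+),\qquad h_n^-:=\min(u_n,Ph_{n+1}^-).$$
Then $P^kh_k^+\ge P^{k+1}h_{k+1}^+\ge\dots\ge P^nh_n^+\ge v_n$, and the reverse
inequalities hold for $h^-$. Thus
\begin{equation}\label{eq:squeeze}
P^kh_k^-\le v_n\le P^kh_k^+\qquad(k\le n\le N).
\end{equation}

Let $(h_n)$ be either of the two sequences. At each point, $h_n$ equals $u_n$
or $Ph_{n+1}$. Since $D\ge0$ and $D(s,s)=0$, it follows that
$D(u_n,h_n)\le D(u_n,Ph_{n+1})$. Also $\log Ph_{n+1}\ge P\log h_{n+1}$ by
concavity, and $P^*u_n=u_{n+1}$. Therefore
\begin{equation}\label{eq:step}
\begin{aligned}
\int D(u_n,h_n)&\le H_n-\int u_n\log Ph_{n+1}-c+\int Ph_{n+1}\\
&\le H_n-\int u_{n+1}\log h_{n+1}-c+\int h_{n+1}\\
&=H_n-H_{n+1}+\int D(u_{n+1},h_{n+1}).
\end{aligned}
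\end{equation}
All these integrals are finite, because $0\le s\log t\le s\log s+t$ for
$s,t\ge1$.

Jensen's inequality for the probability measure $c^{-1}u_k\,dm$ gives
$\int u_k\log(h_k/u_k)\le c\log(c^{-1}\int h_k)$, which is the first inequality
in
$$D\Big(c,\int h_k\Big)\le\int D(u_k,h_k)\le H_k-H_N.$$
The second follows by summing \eqref{eq:step}, as $D(u_N,h_N)=0$. So
$\int h_k^+$ and $\int h_k^-$ lie in the same interval of length
$\ell(H_k-H_N)$. By \eqref{eq:squeeze}, the integral in the theorem is at most
their difference.
\end{proof}

\section{Sector averages}\label{sec:sector}

\subsection{Statement of the convergence result}

For a reduced word $w$ and $n\ge|w|$, let $\sigma_n^wf$ be the mean of $gf$
over the words $g\in S_n$ which begin with $w$. For the empty word $e$, this is
the mean over the whole sphere.

\begin{thm}\label{thm:sector}
If $f\in L\log L(X)$ and $w\in\FF$, then $\sigma_{2n}^wf\to\EE[f|\FF^2]$ a.e.
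\end{thm}

\subsection{The Markov operator}

Let $d=2r-1$ and $Y=X\times\sS$, with the product of $\lambda$ and the uniform
probability measure. For a function $u$ on $Y$ write $u_a=u(\cdot,a)$, and
regard functions on $X$ as functions on $Y$ which do not depend on the letter
$a$. Define
$$(Uu)_a:=a\,u_{a^{-1}},\qquad (Qu)_a:=\frac1d\sum_{b\ne a}u_b,\qquad P:=UQ.$$
Here $U$ is composition with the measure-preserving involution
$(x,a)\mapsto(a^{-1}x,a^{-1})$, and $Q$ averages over the $d$ nontrivial powers
of a cyclic permutation of $\sS$. So $P$ has the form considered in
\S\ref{sec:markov}, with $P^*=QU$. Since
$(Pu)_a=\frac1d\sum_{b\ne a^{-1}}a\,u_b$, induction gives
\begin{equation}\label{eq:sector}
(P^nf)_a=\sigma_n^af\qquad(f\in L^1(X),\ n\ge1).
\end{equation}

\begin{lem}\label{lem:identity}
For $f\in L^1(X)$ and $n\ge0$,
$$(d-1)P^{2n+2}f=d\,P^{n+1}P^{*(n+1)}f-P^nP^{*n}f.$$
\end{lem}

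\begin{proof}
In the double sum $d^2(Q^2u)_a$, the term $u_a$ occurs $d$ times and every
other $u_b$ occurs $d-1$ times. So $dQ^2-I=(d-1)Q$, and conjugating by $U$
gives $d\,PP^*-I=(d-1)PU$. The right side of the identity is therefore
$(d-1)P^{n+1}UP^{*n}f$. Now use $UP^*=PU$ and $Uf=UQf=Pf$.
\end{proof}

\begin{lem}\label{lem:fixed}
If $u\in L^1(Y)$ and $P^2u=u$, then $u$ is an $\FF^2$-invariant function on
$X$.
\end{lem}

\begin{proof}
For $v\in L^1(Y)$ put $J(v)=\int\sqrt{1+v^2}$. By strict convexity,
$J(Pv)=J(Qv)\le J(v)$, with equality only if for each $a$ the functions $v_b$,
$b\ne a$, agree a.e. As $|\sS|\ge3$, equality thus forces $v$ to be independent
of the letter. Now $J(u)=J(P^2u)\le J(Pu)\le J(u)$, so neither $u$ nor $Pu$
depends on the letter. But then $(Pu)_a=au$, so $bu=a^{-1}u$, that is, $abu=u$
for all $a,b\in\sS$. These products generate $\FF^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sector}]
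By Theorem \ref{thm:rota} and Lemma \ref{lem:identity}, $P^{2n}f$ converges
a.e.\ and in $L^1$. The limit $u$ is fixed by $P^2$, so it is an
$\FF^2$-invariant function on $X$. By \eqref{eq:sector},
$\sigma^a_{2n}f\to u$ a.e.\ and in $L^1$ for each letter $a$. For every
$\FF^2$-invariant set $A$ we have $\int_A\sigma_{2n}^af=\int_Af$, and hence
$u=\EE[f|\FF^2]$.

If $|w|$ is odd, write $w=ga$ with $a$ its last letter. Then $g\in\FF^2$ and
$\sigma_{2n}^wf=g\,\sigma^a_{2n-|g|}f\to gu=u$ a.e. If $|w|$ is even and
$2n>|w|$, then $\sigma_{2n}^w$ is the mean of the operators $\sigma_{2n}^{w'}$
over the reduced one-letter extensions $w'$ of $w$, and these have odd length.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $|f|^{q'}\in L\log L$, so that also $f\in L\log L$. By Theorem
\ref{thm:sector}, almost every $x$ satisfies
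$$C:=\sup_n\big(\sigma_{2n}^e(|f|^{q'})(x)\big)^{1/q'}<\infty$$
and $\sigma_{2n}^wf(x)\to L:=\EE[f|\FF^2](x)$ for all $w\in\FF$. Fix such an
$x$, and define a function on $\partial\FF$ by
$F_n:=\sum_{g\in S_{2n}}f(g^{-1}x)\chi_{O_g}$. Then $\|F_n\|_{q'}\le C$, and
for $k\le n$,
$$\int F_n\psi_k\,d\nu=\sum_{w\in S_{2k}}\mu_{2k}(w)\,\sigma_{2n}^wf(x).$$
This equals $\mu_{2n}(f)(x)$ when $k=n$, and tends to $L$ when $k$ is fixed and
$n\to\infty$.

Let $\epsilon>0$. By precompactness there is $K$ such that every $\psi_n$ is
within $\epsilon$ in $L^q$ of one of $\psi_1,\dots,\psi_K$. By H\"older's
inequality,
$$|\mu_{2n}(f)(x)-L|\le C\epsilon+\max_{k\le K}\Big|\int F_n\psi_k\,d\nu-L\Big|.$$
Letting $n\to\infty$ and then $\epsilon\to0$ proves pointwise convergence.

For bounded $f$, convergence in $L^p$ follows by dominated convergence. It
extends to all $f\in L^p$ by density, since the operators $\mu_{2n}$ and
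$\EE[\,\cdot\,|\FF^2]$ are contractions of $L^p$.
\end{proof}

\begin{remark}\label{rem:bounded}
Boundedness of $\{\psi_n\}$ is not enough, even in $L^\infty$. Let $X$ consist
of two points of equal mass, exchanged by $a_1$ and fixed by the other
generators. Then $\FF^2$ acts transitively. The words of $S_{2n}$ which act
trivially include $a_2^{2n}$, and by Theorem \ref{thm:sector} their proportion
tends to $1/2$. The uniform measures $\mu_{2n}$ on these words therefore have
uniformly bounded densities, but $\mu_{2n}(f)=f$ for every $f$ and $n$.
\end{remark}

\begin{thebibliography}{ABPST}

\bibitem[ABPST]{ABPST} B. Acciaio, M. Beiglb\"ock, F. Penkner,
W. Schachermayer and J. Temme, \emph{A trajectorial interpretation of Doob's
martingale inequalities}. Ann. Appl. Probab. 23 (2013), 1494--1505.

\bibitem[BN]{BN} L. Bowen and A. Nevo, \emph{Geometric covering arguments and
ergodic theorems for free groups}. Enseign. Math. (2) 59 (2013), 133--164;
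arXiv:0912.4953.

\bibitem[Bu]{Bu} A. I. Bufetov, \emph{Convergence of spherical averages for
actions of free groups}. Ann. of Math. (2) 155 (2002), 929--944.

\bibitem[Ha]{Ha} P. Harremo\"es, \emph{Some new maximal inequalities}. Statist.
Probab. Lett. 78 (2008), 2776--2780.

\bibitem[N]{N} A. Nevo, \emph{Harmonic analysis and pointwise ergodic theorems
for noncommuting transformations}. J. Amer. Math. Soc. 7 (1994), 875--902.

\bibitem[NS]{NS} A. Nevo and E. M. Stein, \emph{A generalization of Birkhoff's
pointwise ergodic theorem}. Acta Math. 173 (1994), 135--154.

\bibitem[Ro]{Ro} G.-C. Rota, \emph{An ``Alternierende Verfahren'' for general
positive operators}. Bull. Amer. Math. Soc. 68 (1962), 95--102.

\bibitem[Sn]{Sn} J. L. Snell, \emph{Applications of martingale system
theorems}. Trans. Amer. Math. Soc. 73 (1952), 293--312.

\bibitem[Ta]{Ta} T. Tao, \emph{Failure of the $L^1$ pointwise and maximal
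ergodic theorems for the free group}. Forum Math. Sigma 3 (2015), e27;
arXiv:1505.04725.

\end{thebibliography}
\end{document}
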